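\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Circular orders and contact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the tight contact structures on a half-space, and on the universal cover of a handlebody, with prescribed convex boundary. They correspond bijectively to the planar circular orders on the set of dividing curves. Consequently every universally tight contact handlebody comes with a canonical circular order, preserved by its fundamental group, which determines its universal cover and all bypasses in its finite covers. We use these orders to construct a universally tight contact structure on a handlebody whose sutured Floer contact invariant vanishes in every finite cover.
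\end{abstract}

\tableofcontents

\section{Introduction}

The morphisms of Honda's contact category of a surface $\Sigma$ with boundary are contact structures on the handlebody $\Sigma\times[0,1]$. In two situations they are completely described by Heegaard Floer theory. Mathews \cite{Me16} showed that the morphisms between dividing sets which are basic for a quadrangulation form a basis for the homology of a strand algebra, and hence are counted by sutured Floer homology. Honda and Tian \cite{HT} embedded the contact category of a disc in a triangulated category built from such an algebra, and asked what happens for other surfaces. In both situations, every tight morphism is universally tight.

In this paper we study universally tight contact structures with arbitrary dividing sets. We find that their universal covers are classified by a one-dimensional object, a circular order, and that Floer homology can miss them altogether.

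Let $W$ be a closed $3$-ball with a nonempty closed subset of its boundary removed, such that $\Pi=\partial W$ is nonempty and connected. Examples are the half-space $\R^2\times[0,\infty)$ and the universal cover of a handlebody of positive genus. Let $\Gamma$ be a dividing set on $\Pi$ which has no closed components and meets every neighbourhood of every end of $\Pi$. A circular order on the components of $\Gamma$ is \emph{planar} if, roughly, the components can be joined up at infinity, in that order, to form a simple closed curve (definition \ref{def:planar}).

\begin{thm}\label{thm:main}
There is a natural bijection
\[
\left\{\begin{array}{c}\text{tight contact structures on $W$ with}\\ \text{convex boundary and dividing set $\Gamma$}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{planar circular orders}\\ \text{on the components of $\Gamma$}\end{array}\right\},
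\]
where contact structures are taken up to diffeomorphisms which are the identity on $\Pi$.
\end{thm}

Eliashberg proved that the ball, and $\R^3$, each carry a unique tight contact structure \cite{El92, El93}. Theorem \ref{thm:main} treats the manifolds lying between these two, where the answer is much richer: a half-space can carry a continuum of tight structures with the same boundary. Classifications for certain other ends, in terms of slopes, were obtained by Tripp \cite{Tr}. Our proof combines Eliashberg's theorem with the partial order on chord diagrams found by Mathews \cite{Me10}, which forces the dividing sets on larger and larger discs to stop changing.

As the bijection is natural, it applies to covering spaces.

\begin{cor}\label{cor:covers}
Let $(M,\xi)$ be a compact, irreducible, universally tight contact $3$-manifold with convex boundary. Let $S$ be a boundary component other than a sphere, and $\Pi$ a component of its preimage in the universal cover.
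\begin{enumerate}
\item The dividing curves of $\Pi$ have a canonical circular order, invariant under the stabiliser of $\Pi$ in $\pi_1(M)$.
\item An attaching arc on $S$ has a lift to a finite cover along which there is a bypass, if and only if its lifts to $\Pi$ are negative for this order (definition \ref{def:sign}).
\item If $M$ is a handlebody, two universally tight structures with the same boundary have the same order if and only if their universal covers are contactomorphic relative to the boundary. In genus at least $2$, the order gives a faithful action of $\pi_1(M)$ on the circle.
\end{enumerate}
\end{cor}

This action is a contact analogue of the universal circle of a taut foliation, due to Thurston and Calegari--Dunfield \cite{CD}.

Circular orders also control gluing, and so can be used to build examples. We write $c(\xi)\in SFH(-M,-\Gamma)$ for the contact invariant of Honda--Kazez--Mati\'c \cite{HKM09}, with $\Z_2$ coefficients.

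\begin{thm}\label{thm:floer}
There is a universally tight contact structure $\xi$, with convex boundary, on the handlebody $H$ of genus $17$, such that the contact invariant of every finite cover of $(H,\xi)$ is zero.
\end{thm}

This $\xi$ is a morphism in a contact category (section \ref{sec:construction}). Thus contact invariants cannot give an extension of the descriptions in \cite{Me16, HT} to all dividing sets, even if one keeps only universally tight morphisms and allows passage to finite covers.

There are earlier tight structures with vanishing invariant. Honda's example on a handlebody \cite{Ho02}, which has an overtwisted Legendrian surgery, is virtually overtwisted. Universally tight examples were found on toroidal manifolds by Ghiggini--Honda--Van Horn-Morris \cite{GHV} and Massot \cite{Ma}, among others, and on hyperbolic manifolds by Baldwin--Etnyre \cite{BE}. In theorem \ref{thm:floer} the fundamental group is free, and the vanishing persists in all finite covers. Like Massot, we deduce vanishing from the bypass relation of \cite{HKM08}. The new ingredient is a cycle of nine bypasses on a single ball, any two neighbours of which are incompatible. This cycle has odd length, and it lies in a ball, so no cover can unwrap it. Incompatibility of disjoint bypasses on a convex surface was analysed by Honda--Kazez--Mati\'c \cite{HKM05}.

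We stress that what is classified here is the universal cover. We do not show that the circular order determines $\xi$ on the compact handlebody, and we do not construct a circle action for a closed $3$-manifold.

Section \ref{sec:discs} collects what we need about convex discs, spheres and bypasses. In section \ref{sec:orders} we construct the circular order, and prove theorem \ref{thm:main} and corollary \ref{cor:covers}. In section \ref{sec:hexagons} we build $(H,\xi)$ and show that it is universally tight. Section \ref{sec:SFH} completes the proof of theorem \ref{thm:floer}.

\section{Convex discs and spheres}\label{sec:discs}

\subsection{Convex surfaces and dividing sets}

Contact structures are positive and cooriented. A \emph{convex} surface $\Sigma$, compact or not, is one with a neighbourhood $\Sigma\times\R$ on which the contact structure is $\R$-invariant. For a boundary surface, we first extend the structure slightly past the boundary. A cover of a closed convex surface is convex. Dividing sets are oriented as the boundary of the positive region $R_+$. Legendrian closed curves on convex surfaces will always meet the dividing set, and are taken with the standard collars of \cite{Ho00}.

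We use the following standard results \cite{El92, Gi91, Ho00}.
\begin{enumerate}
\item[(S1)] A compact surface with Legendrian boundary of negative twisting can be made convex by a small isotopy fixing its boundary. By a further isotopy in its invariant neighbourhood, it can be given any characteristic foliation which is divided by the same dividing set and is unchanged near the boundary.
\item[(S2)] A convex sphere has a tight neighbourhood if and only if its dividing set is connected. A convex disc has a tight neighbourhood if and only if its dividing set is a \emph{chord diagram}, i.e.\ has no closed components. In these cases the whole invariant neighbourhood is tight.
\item[(S3)] A convex sphere with connected dividing set bounds a tight ball, unique up to isotopy relative to the boundary.
\item[(S4)] A convex surface can be sharpened to a corner along a Legendrian closed curve, and the corner can be rounded again. Dividing sets interleave along a corner, and rounding joins them up by a fixed rule.
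\end{enumerate}
As is usual, we regard a dividing set as a boundary condition, and Legendrian realise curves without comment. For a closed curve meeting the dividing set, realisation can be carried out in $N\times\R$, where $N$ is a thin annulus around the curve. So it can be applied to a locally finite family of disjoint curves. By a \emph{tight ball} we always mean one with convex boundary.

\subsection{Nested discs}

The two lemmas of this section are versions of results of Mathews \cite{Me10}. We include the short proofs. Two chord diagrams $X,C$ with the same endpoints, drawn in complementary discs of a sphere, form a collection of closed curves $X\cup C$.

\begin{lem}\label{lem:separate}
If $X\neq X'$ are chord diagrams with the same endpoints, then there is a chord diagram $C$ such that $X\cup C$ is connected and $X'\cup C$ is not.
\end{lem}

\begin{proof}
Suppose there are $n\geq2$ chords. Joining adjacent endpoints $i,i+1$ by an outside chord turns $X$ into a diagram with $n-1$ chords, and creates a closed curve precisely when $\{i,i+1\}$ is a chord of $X$. Some adjacent pair is not a chord of $X$. So, by induction, every chord diagram can be completed to a connected curve.

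Take an outermost chord $\{i,i+1\}$ of $X'$. If it is not a chord of $X$, put it in $C$, and complete $C$ so that $X\cup C$ is connected. Then $X'\cup C$ is disconnected. If it is a chord of $X$, put $\{i+1,i+2\}$ in $C$. This has the effect of deleting the common chord from both diagrams. They remain distinct, and we finish by induction.
\end{proof}

\begin{lem}\label{lem:nested}
Let $D_0,D_1,D_2$ be convex discs in a tight contact manifold, which agree near their common Legendrian boundary. Suppose that $D_0$ and $D_2$ enclose a ball, and that $D_1$ lies between them. If $D_0$ and $D_2$ have the same chord diagram, then so does $D_1$.
\end{lem}

\begin{proof}
Let $X_i$ be the chord diagram of $D_i$. Consider the region between $D_0$ and $D_2$, thickened by a collar behind $D_0$. As $X_0=X_2$, by (S1) and (S3) this region is contactomorphic, relative to $D_0$, to a region in an invariant neighbourhood of $D_0$. We may therefore suppose that $D_1$ lies in such a neighbourhood.

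If $X_1\neq X_0$, choose $C$ with $X_0\cup C$ connected and $X_1\cup C$ disconnected. Extend $D_0$ to a convex sphere with dividing set $X_0\cup C$. Its invariant neighbourhood is tight. Replacing $D_0$ by $D_1$ gives a convex sphere in that neighbourhood with dividing set $X_1\cup C$, contradicting (S2).
\end{proof}

\subsection{Bypasses as permutations}

An \emph{attaching arc} $\delta$ on a convex boundary surface is an embedded arc meeting the dividing set transversely in its two ends and one interior point $q$. A small disc around $\delta$ meets the dividing set in three parallel chords. We call this disc the \emph{hexagon} of $\delta$.

There are three diagrams of three parallel chords on six points, related by rotation. Pushing the surface across a bypass along $\delta$ replaces the diagram in the hexagon by one of the other two, according to whether the bypass lies outside or inside the manifold \cite{Ho00}. We call these the \emph{outer} and \emph{inner} moves.

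The moves can be described by permutations. Cut the dividing set at its three points on $\delta$, and join the strand arriving at each point $x$ to the strand leaving $\tau(x)$. The two moves are given by the two $3$-cycles $\tau$. We name the ends $p,r$ of $\delta$ so that the outer move is given by
\[
\tau\colon p\mapsto q\mapsto r\mapsto p.
\]
The local picture, with its signs, is unique up to orientation-preserving diffeomorphism. Hence the segment $pq$ lies in the same one of $R_+,R_-$ for every attaching arc. We will not need to know which.

\begin{defn}\label{def:sign}
Suppose the points of the dividing set are circularly ordered. An attaching arc is \emph{positive} if $p,q,r$ occur in this circular order, and \emph{negative} otherwise. Two disjoint attaching arcs \emph{interlace} if their six points alternate in the circular order.
\end{defn}

On the boundary of a tight ball, the dividing set is an oriented circle, so this definition applies.

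\begin{lem}\label{lem:ball}
Let $B$ be a tight ball.
\begin{enumerate}
\item There is a bypass inside $B$ along an attaching arc if and only if the arc is negative.
\item If $B$ lies in a contact manifold in which there are disjoint bypasses, outside $B$, along two interlacing positive arcs, then that manifold is overtwisted.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\delta$ is positive. After the outer move, the dividing set runs through the arcs $[p,q]$, $[r,p]$, $[q,r]$ in turn, and so is connected. After the inner move each of these arcs closes up on itself, so there is no bypass inside $B$, by (S2).

For a negative arc the roles of the two moves are exchanged. The segment $pq$ cuts a half-disc off a hemisphere, and the inner move creates no new closed curve. Thus $\delta$ is a trivial attaching arc from the inside, and trivial bypasses always exist \cite{Ho02}. This proves (1).

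For (2), number the six points by $\Z/6$ in circular order. After both outer moves, the strand arriving at $k$ is joined to the strand leaving $k+2$. So the arcs $[k,k+1]$ and $[k+3,k+4]$ form a closed curve. We obtain a convex sphere with three dividing curves, and (S2) applies.
\end{proof}

\section{Circular orders}\label{sec:orders}

\subsection{Pieces and closures}

Let $W$, $\Pi$ and $\Gamma$ be as in the introduction, with $\Pi$ regarded as an open subset of the sphere $S^2$. A \emph{piece} is a compact connected subsurface $F\subset\Pi$, each of whose boundary circles is transverse to $\Gamma$ and meets $\Gamma$. Then $\Gamma\cap F$ is a finite set of oriented arcs.

Every compact subset of $\Pi$ lies in the interior of a piece. Indeed, enlarge it to a compact connected subsurface none of whose complementary components is relatively compact. Each of these components meets $\Gamma$, so we can push a finger of each boundary circle outwards across $\Gamma$.

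\begin{defn}\label{def:planar}
A \emph{closure} of a piece $F$ is a choice of chord diagram in each disc of $S^2\setminus\Int F$, with endpoints at $\Gamma\cap\partial F$, which completes $\Gamma\cap F$ to a single closed curve.

A circular order on the components of $\Gamma$ gives a circular order on the points of $\Gamma$, by traversing each component along its orientation. It is \emph{planar} if, for every piece $F$, the resulting order on $\Gamma\cap F$ is the one given by a closure of $F$.
\end{defn}

The closed curve given by a closure is oriented compatibly with $\Gamma$, since incoming and outgoing ends alternate along $\partial F$. A closure is determined by the circular order it induces, as it joins each arc to its successor.

If $F\subset\Int F'$, a closure of $F'$ \emph{restricts} to a closure of $F$: we keep the same closed curve, and regard its part outside $F$ as chords. Any compact segment of $\Gamma$ lies in a single arc of $\Gamma\cap F$ when $F$ is large. It follows that a planar circular order is the same thing as a choice of closure for every piece, compatible with restriction. It is enough to make such a choice on one exhausting sequence of pieces.

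\subsection{The order of a tight contact structure}

Let $\xi$ be a tight contact structure on $W$ with convex boundary and dividing set $\Gamma$, and let $F$ be a piece with Legendrian boundary. An \emph{$F$-ball} is a ball $B\subset W$ with $B\cap\Pi=F$, the rest of whose boundary consists of convex discs, which we call its \emph{caps}. Near $\partial F$ we take all caps to agree with fixed standard annuli transverse to $\Pi$.

By (S1), every compact set meeting $\Pi$ only in $\Int F$ lies in an $F$-ball, and any two $F$-balls lie in a third. After rounding corners, $\partial B$ has connected dividing set by (S2). So $B$ determines a closure $\kappa(B)$ of $F$.

\begin{lem}\label{lem:full}
There is an $F$-ball $B$ such that $\kappa(B')=\kappa(B)$ for every $F$-ball $B'\supset B$. All such $B$ have the same closure.
\end{lem}

\begin{proof}
If there were no such ball, we could find $F$-balls $B_1\subset B_2\subset\cdots$ with $\kappa(B_i)\neq\kappa(B_{i+1})$ for all $i$. Pushing each successive set of caps slightly outwards, we may arrange that they meet earlier caps only near $\partial F$. There are finitely many closures, so $\kappa(B_i)=\kappa(B_k)$ for some $k>i+1$. Lemma \ref{lem:nested}, applied to the caps at each boundary circle of $F$, gives $\kappa(B_{i+1})=\kappa(B_i)$, a contradiction. The last assertion holds because any two $F$-balls lie in a third.
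\end{proof}

We call such a ball \emph{full}, and denote its closure by $\kappa_\xi(F)$. Any $F$-ball containing a full one is full.

\begin{lem}\label{lem:push}
Let $F\subset\Int F'$ be pieces. Let $B'$ be an $F'$-ball, and $B\subset B'$ an $F$-ball disjoint from the caps of $B'$. Then there is an $F$-ball $B''$, with $B\subset B''\subset B'$ and disjoint from the caps of $B'$, whose closure is the restriction of $\kappa(B')$.
\end{lem}

\begin{proof}
Round the corners of $B'$. The complement of $F$ in the resulting sphere consists of convex discs with Legendrian boundary, whose chord diagrams form the restriction of $\kappa(B')$. Push these discs slightly into $B'$ within their invariant neighbourhoods, keeping their boundaries fixed and sharpening along $\partial F$. If the push is small enough they do not enter $B$. They are the caps of $B''$.
\end{proof}

Apply this with $B$ and $B'$ both full. Then $\kappa(B'')=\kappa(B)$, so $\kappa_\xi(F)$ is the restriction of $\kappa_\xi(F')$. The closures $\kappa_\xi(F)$ therefore define a planar circular order, which we denote $o(\xi)$.

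This order does not depend on our Legendrian realisations. Realising a curve in $\Int F'$ only changes a compact part of the collar of $\Int F'$, and does not affect the closure of a sufficiently large $F'$-ball. So $o(\xi)$ involves no choices. It is carried along by any contactomorphism which preserves coorientations and dividing sets.

\subsection{Classification of tight contact structures}

\begin{proof}[Proof of theorem \ref{thm:main}]
Fix pieces $F_1,F_2,\ldots$ with Legendrian boundary which exhaust $\Pi$, with $F_n\subset\Int F_{n+1}$. We call a sequence of $F_n$-balls $B_n$ an \emph{exhaustion} if their union is $W$ and each $B_n$ lies in $B_{n+1}$, disjoint from its caps. The caps of $B_n$ are properly embedded discs in $B_{n+1}$, and so cut it into balls. Hence the caps of an exhaustion cut $W$ into a locally finite collection of balls. The way in which these balls meet each other and $\Pi$ depends only on the $F_n$.

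\emph{Injectivity.} Suppose $o(\xi)=o(\xi')$. Choose an exhaustion by full balls for each structure. Corresponding caps have the same chord diagrams, so by (S1) we may suppose they have the same characteristic foliations. Extend the identity of $\Pi$ to a contactomorphism between neighbourhoods of the union of $\Pi$ and the caps. By (S3) it extends over each of the complementary balls. This gives a contactomorphism from $\xi$ to $\xi'$ which is the identity on $\Pi$.

\emph{Surjectivity.} Take a planar order, and let $\kappa_n$ be the corresponding closure of $F_n$. Choose an exhaustion of $W$ by smooth balls $B_n$ with $B_n\cap\Pi=F_n$. We construct tight structures $\xi_n$ on $B_n$, with the given germ along $F_n$ and with convex caps giving the closure $\kappa_n$, such that $\xi_{n+1}$ extends $\xi_n$.

As $\kappa_1$ gives a connected curve, (S3) provides $\xi_1$. Given $\xi_n$, let $\eta$ be a tight structure on $B_{n+1}$ with closure $\kappa_{n+1}$. By lemma \ref{lem:push}, $(B_{n+1},\eta)$ contains an $F_n$-ball with closure $\kappa_n$. After an isotopy fixing $\partial B_{n+1}$, this ball is $B_n$. After a further isotopy, given by (S1) and (S3), $\eta$ restricts to $\xi_n$ on it. We take the result as $\xi_{n+1}$.

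The union $\xi$ of the $\xi_n$ is tight, since an overtwisted disc would lie in some $B_n$. A full $F_m$-ball $B$ for $\xi$ lies in $B_n$, away from its caps, for some $n>m$. By lemma \ref{lem:push}, $B$ lies in an $F_m$-ball whose closure is the restriction of $\kappa_n$, which is $\kappa_m$. As $B$ is full, $\kappa_\xi(F_m)=\kappa_m$. So $o(\xi)$ is the given order.
\end{proof}

For example, let $W=D^2\times\R$, with $\Gamma$ a finite set of vertical lines. A planar order is then a pair of chord diagrams, one at each end, which form a single curve. So the tight structures on $W$ correspond to the tight morphisms in the contact category of the disc.

For a second example, let $W$ be the half-space and $\Gamma=\R\times\Z$. The usual order on $\Z$ gives a planar circular order, in which the lines are joined in a zigzag. Exchanging the places of $4k$ and $4k+2$ in this order, for all $k$ in any chosen subset of $\Z$, preserves planarity. We obtain a continuum of tight structures, distinct relative to the boundary.

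\subsection{Bypasses and covering spaces}

\begin{prop}\label{prop:bypass}
An attaching arc $\delta\subset\Pi$ has a bypass in $(W,\xi)$ if and only if it is negative for $o(\xi)$.
\end{prop}

\begin{proof}
A bypass is compact. So one exists if and only if one exists in a full $F$-ball, for some piece $F$ containing $\delta$ in its interior. On such a ball, the points $p,q,r$ occur in the order given by $o(\xi)$. Now apply lemma \ref{lem:ball}(1).
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:covers}]
By \cite[thm.\ 8.1]{Wa}, the universal cover $\widetilde M$ of a compact orientable irreducible $3$-manifold with nonempty boundary is a ball with a closed subset of its boundary removed. Let $W=\Int\widetilde M\cup\Pi$. The surface $\Pi$ is noncompact, since $S$ is not a sphere. It is a regular cover of $S$, and $S$ has nonempty dividing set, so $\Gamma$ meets every neighbourhood of every end of $\Pi$. If $\Gamma$ had a closed component, then for a piece $F$ containing it, an $F$-ball would have disconnected dividing set, contrary to tightness. So theorem \ref{thm:main} applies to $W$, and (1) follows from naturality.

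A bypass in a finite cover lifts to $\widetilde M$. Conversely, $\pi_1(M)$ is residually finite \cite{He}, so a bypass in $\widetilde M$ embeds in some finite cover. Thus (2) follows from proposition \ref{prop:bypass}.

If $M$ is a handlebody then $W=\widetilde M$, and the first part of (3) is theorem \ref{thm:main}. An order-preserving action of a countable group on a countable circularly ordered set extends to an action on the circle by homeomorphisms. The kernel of our action is normal, and lies in the cyclic stabiliser of a dividing curve. In a nonabelian free group such a subgroup is trivial.
\end{proof}

\section{Gluing along hexagons}\label{sec:hexagons}

\subsection{Positive hexagons}

In \cite{Me16}, tight cubes are glued along squares, which are too small to admit a nontrivial bypass. A hexagon is large enough to admit one, but the circular order tells us whether it does.

Let $D,D'$ be hexagons on the boundaries of contact manifolds. There is an orientation-reversing diffeomorphism $D\to D'$ which matches up the dividing sets and the attaching arcs, and exchanges positive and negative regions. To \emph{glue along $D$ and $D'$}, we sharpen both boundaries along the edges of the hexagons and identify the resulting faces in this way.

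\begin{lem}\label{lem:glue}
Let two tight balls $B,B'$ be glued along the hexagons $D,D'$ of positive attaching arcs. Then the result is a tight ball. On its boundary, the points of the dividing set of $B$ outside $D$ have the same circular order as they had on $\partial B$, and likewise for $B'$.
\end{lem}

\begin{proof}
Positivity determines the circular order of the three chords of $D'$, and hence the chord diagram on $\partial B'\setminus D'$. By (S1) and (S3) there is therefore just one tight ball with a positive hexagon, up to the choice of characteristic foliation on the rest of its boundary.

Now consider the invariant ball $D'\times[0,1]$, with the face $D'\times\{0\}$. There is no bypass inside it along the attaching arc of this face: pushing the face across one would change its chord diagram, contradicting lemma \ref{lem:nested}. So this arc is positive, by lemma \ref{lem:ball}(1). Hence $B'$ is, relative to $D'$, an invariant collar.

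Gluing $B'$ to $B$ thus amounts to pushing $D$ outwards through its invariant neighbourhood. This preserves tightness, and does not change how the dividing set outside $D$ is joined up. The assertion for $B'$ follows by symmetry.
\end{proof}

\subsection{A ball with nine arcs}

Take a tight ball $J$, and identify its oriented dividing circle with $\R/27\Z$. For $j\in\Z/3$, consider the following triples $(p,q,r)$:
\[
a_j=(-5,1,7)+9j,\qquad b_j=(5,8,0)+9j,\qquad c_j=(11,3,6)+9j.
\]
They use each of the $27$ integer points once.

\begin{lem}\label{lem:nine}
These triples are realised by nine disjoint positive attaching arcs on $\partial J$. Among any five of the arcs, there are two which interlace.
\end{lem}

\begin{proof}
The pairs $\{p,q\}$ are $\{3,11\}$, $\{4,10\}$, $\{5,8\}$ and their translates by multiples of $9$. These three pairs are nested in $[3,11]$, and the translates of this interval are disjoint. So the pairs can be joined by disjoint arcs in either hemisphere. In the same way, the pairs $\{q,r\}$ are the translates of the nested pairs $\{0,8\}$, $\{1,7\}$, $\{3,6\}$, and can be joined by disjoint arcs in the other hemisphere. Choosing the hemispheres according to our rule for naming $p$ and $r$, we obtain nine disjoint attaching arcs. They are positive, since modulo $27$ the triples for $j=0$ are $(-5,1,7)$, $(5,8,27)$ and $(11,30,33)$.

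The following pairs interlace, as the lists of their points show; the points of the first arc of each pair are in bold.
\[
\begin{array}{ll}
a_0,\,b_0: & \mathbf{-5},\ 0,\ \mathbf{1},\ 5,\ \mathbf{7},\ 8;\\
b_0,\,c_0: & \mathbf{0},\ 3,\ \mathbf{5},\ 6,\ \mathbf{8},\ 11;\\
c_0,\,a_1: & \mathbf{3},\ 4,\ \mathbf{6},\ 10,\ \mathbf{11},\ 16.
\end{array}
\]
By translation, any two neighbours in the cycle
\[
a_0,\ b_0,\ c_0,\ a_1,\ b_1,\ c_1,\ a_2,\ b_2,\ c_2
\]
interlace, including $c_2$ and $a_0$. Any five members of a cycle of length nine include two neighbours.
\end{proof}

\subsection{A solid torus with three states}

Let $T=D^2\times S^1$. Identify $\partial D^2$ with $\R/6\Z$, and give $\partial T$ the dividing set consisting of the six longitudes $\ell_i=\{i\}\times S^1$. For $k\in\Z/3$, let $X_k$ be the diagram with the three parallel chords
\[
\{k-\tfrac12,\,k+\tfrac12\},\qquad\{k-\tfrac32,\,k+\tfrac32\},\qquad\{k-\tfrac52,\,k+\tfrac52\}.
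\]
Let $\zeta_k$ be the $S^1$-invariant contact structure on $T$ whose meridian discs are convex with dividing set $X_k$. We take the three structures to agree on a collar of $\partial T$. Their lifts to $D^2\times\R$ are tight, by (S2).

A \emph{cylinder} is the ball between two disjoint meridian discs, in $T$ or in a cover of $T$. An attaching arc has \emph{type $i$} if it runs along a meridian, between $\ell_{i-1}$ and $\ell_{i+1}$, crossing $\ell_i$.

\begin{lem}\label{lem:torus}
On a cylinder in $(T,\zeta_k)$, or in a cover of it, an arc of type $i$ is negative if $i\equiv k\pmod 3$, and is positive otherwise.
\end{lem}

\begin{proof}
By renumbering, take $k=0$. Rounding the two ends of the cylinder shifts the endpoints of $X_0$ by $\frac12$ in opposite directions. So the lines $\ell_i$ are joined in the pairs $\{0,1\},\{2,5\},\{3,4\}$ at one end, and $\{5,0\},\{1,4\},\{2,3\}$ at the other. Up to reversal, their circular order is $0,1,4,3,2,5$.

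With respect to this order, the triples $(i-1,i,i+1)$ for $i=0,\ldots,5$ have orientations $+,+,-,-,-,+$. The end $p$ of an arc of type $i$ lies on $\ell_{i-1}$ or on $\ell_{i+1}$, according to the parity of $i$. So, up to one overall sign, the arcs have signs $+,-,-,+,-,-$. The outermost chord $\{-\frac12,\frac12\}$ of a meridian disc gives a bypass along an arc of type $0$ \cite[prop.\ 3.18]{Ho00}. By lemma \ref{lem:ball}(1) this arc is negative, which fixes the overall sign.
\end{proof}

\subsection{The handlebody}\label{sec:construction}

Divide $T$ into $18$ cylinders. On the side of each, choose one attaching arc and its hexagon, so that nine of the arcs have type $1$ and nine have type $2$. Take two copies of $J$, which between them also have $18$ hexagons. Pair the hexagons of $T$ with those of the two copies of $J$, in any way, and glue.

The result $H$ is a solid torus and two balls, joined along $18$ discs, and so is a handlebody of genus $1+18-2=17$. Let $\xi$ be the contact structure on $H$ given by $\zeta_0$ on $T$ and the tight structure on each copy of $J$.

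We can regard $\xi$ as a morphism in a contact category. Write $H=\Sigma\times[0,1]$, in such a way that each circle of $\partial\Sigma\times\{\frac12\}$ meets the dividing set, and the dividing set crosses $\partial\Sigma\times[0,1]$ in vertical arcs. Then sharpen along $\partial\Sigma\times\{0,1\}$.

\begin{prop}\label{prop:UT}
The contact structure $\xi$ is universally tight.
\end{prop}

\begin{proof}
The universal cover of $H$ consists of copies of $J$ and of $D^2\times\R$, glued along hexagons in the pattern of a tree. Any compact set lies in a finite connected union $U$ of copies of $J$ and cylinders, again glued in the pattern of a tree. Each of these is a tight ball. By lemmas \ref{lem:nine} and \ref{lem:torus}, every hexagon used in the gluing is positive in both balls which contain it.

Build $U$ by adding one ball at a time, along one hexagon. By lemma \ref{lem:glue} and induction, each stage is a tight ball in which all the remaining hexagons are still positive. So $U$ is tight.
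\end{proof}

\section{Relation to sutured Floer homology}\label{sec:SFH}

We use three properties of the contact invariant over $\Z_2$, all due to Honda--Kazez--Mati\'c.
\begin{enumerate}
\item[(F1)] The invariant of an overtwisted structure is zero \cite{HKM09}.
\item[(F2)] Let $N\subset\Int M$ be a sutured submanifold, such that each component of $M\setminus\Int N$ meets $\partial M$. A contact structure $\eta$ on $M\setminus\Int N$, with convex boundary divided by the sutures, induces a linear map on sutured Floer homology. This map sends $c(\zeta)$ to $c(\zeta\cup\eta)$, for every contact structure $\zeta$ on $N$ with the given boundary \cite[thm.\ 1.1]{HKM08}.
\item[(F3)] On $T$ we have the bypass relation $c(\zeta_0)=c(\zeta_1)+c(\zeta_2)$ \cite[sec.\ 7]{HKM08}.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{thm:floer}]
By proposition \ref{prop:UT}, it remains to show that $c(\xi')=0$ for a connected cover $(H',\xi')$ of finite degree $n$. This cover consists of $2n$ copies of $J$ and solid tori $T_1,\ldots,T_m$. Let $T_s$ cover $T$ with degree $d_s$, so that $d_1+\cdots+d_m=n$. Then $T_s$ is itself a copy of $(T,\zeta_0)$, and it has $9d_s$ hexagons of type $1$ and $9d_s$ of type $2$.

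For $\mathbf k=(k_1,\ldots,k_m)\in\{1,2\}^m$, let $\xi_{\mathbf k}$ be the contact structure on $H'$ obtained by replacing $\zeta_0$ with $\zeta_{k_s}$ on each $T_s$. Apply (F2) and (F3) to a slightly shrunken copy of each $T_s$ in turn. We obtain
\[
c(\xi')=\sum_{\mathbf k\in\{1,2\}^m}c(\xi_{\mathbf k}).
\]
By (F1), it suffices to show that every $\xi_{\mathbf k}$ is overtwisted.

Call a hexagon on $T_s$ \emph{active} if it has type $k_s$. By lemmas \ref{lem:torus} and \ref{lem:ball}(1), in $\xi_{\mathbf k}$ there is a bypass along the arc of each active hexagon, lying in the cylinder which contains that hexagon. Different hexagons lie on different cylinders, so these bypasses are disjoint. Each is attached to a copy of $J$ from the outside.

Whatever $\mathbf k$ is, there are $9d_1+\cdots+9d_m=9n$ active hexagons, and they are shared among $2n$ copies of $J$. Some copy therefore has at least five of them. By lemma \ref{lem:nine}, two of the corresponding arcs interlace, and both are positive. By lemma \ref{lem:ball}(2), $\xi_{\mathbf k}$ is overtwisted.
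\end{proof}

\begin{cor}
No finite cover of $(H,\xi)$ embeds in a closed, strongly symplectically fillable contact $3$-manifold. If a closed contact $3$-manifold contains $(H,\xi)$, then all of its finite covers have vanishing contact invariant over $\Z_2$.
\end{cor}

\begin{proof}
A closed contact manifold has vanishing invariant if it contains a compact submanifold with convex boundary and vanishing invariant \cite{HKM09}. Strongly fillable structures have nonzero invariant \cite{Gh}, which gives the first statement. For the second, any finite cover of a manifold containing $H$ contains a finite cover of $H$.
\end{proof}

\end{document}
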